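\documentclass[10pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathcal{N}}
\def\BV{\mathrm{BV}}
\def\C{\mathcal C}
\def\H{\mathcal H}
\def\P{\phi_E^\eps}
\def\Pe{\phi^\eps_{E_\eps}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the $\Gamma$-convergence of nonlocal perimeters
with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mellet and Wu found the $\Gamma$-limit of an interaction energy whose potential
solves a singularly perturbed elliptic equation with Robin boundary conditions.
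We give a short proof of their theorem, both for the Laplacian and for the
fractional Laplacian of order $s\in(0,1)$.
For the Laplacian, the recovery sequence comes from an elementary estimate on
the average energy of the level sets of a Lipschitz function.
No elliptic regularity or blow-up analysis is needed. The argument applies to
Lipschitz domains and removes a geometric assumption on the Robin coefficients.
\end{abstract}
\medskip

\noindent{\bf Keywords:} Nonlocal perimeters, $\Gamma$-convergence,
Robin boundary conditions, Contact energy.
\medskip

49J45, 49Q20, 35J20

\section{Introduction}
Let $\Omega\subset\R^n$ be open, with complement $\C\Omega$. To a set
$E\subset\Omega$ of finite measure we associate the potential $\P$, solution of
\begin{equation}\label{eq:pde}
\phi+\eps^s(-\Delta)^{s/2}\phi=\chi_E\qquad\mbox{ in }\Omega
\end{equation}
with the Robin condition
\begin{equation}\label{eq:bc}
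\begin{cases}
\alpha\phi+\beta\widetilde\N(\phi)=0\quad\mbox{ in }\C\Omega
 & \mbox{ if } s\in(0,1),\\[3pt]
\alpha\phi+\beta\eps\na\phi\cdot\nu=0\quad\mbox{ on }\pa\Omega
 & \mbox{ if } s=2.
\end{cases}
\end{equation}
Here $\alpha,\beta\geq0$ are measurable functions with $\alpha+\beta>0$, and
$\nu$ is the outer unit normal. In the fractional case we use the notation
$$
(-\Delta)^{s/2}\phi(x)=c_{n,s}\,\mathrm{PV}\!\int_{\R^n}
\frac{\phi(x)-\phi(y)}{|x-y|^{n+s}}\,dy,\qquad
\widetilde\N(\phi)(x)=\frac1{\psi_\Omega(x)}\int_\Omega
\frac{\phi(x)-\phi(y)}{|x-y|^{n+s}}\,dy,
$$
where $c_{n,s}$ is the usual normalizing constant and
$\psi_F(x)=\int_F|x-y|^{-n-s}\,dy$.
This paper is about the behavior, as $\eps\to0$, of the nonlocal perimeters
\begin{equation}\label{eq:J}
\J^s_\eps(E):=\lambda_\eps\int_\Omega\chi_E(1-\P)\,dx,\qquad
\lambda_\eps:=\begin{cases}\eps^{-s}&\mbox{ if }s\in(0,1),\\
\eps^{-1}&\mbox{ if }s=2.\end{cases}
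\end{equation}

Their $\Gamma$-limits were determined by Mellet and Wu \cite{MW}. For
$s\in(0,1)$ the limit is a fractional perimeter with an exterior term. For $s=2$
it is half the perimeter plus a contact energy of density
$\min\big(\frac12,\frac{\alpha}{\alpha+\beta}\big)$.
Kim, Mellet and Wu \cite{KMW} extended the latter result from sets to densities,
relying on the recovery sequence of \cite{MW}, and used it to derive a contact
angle condition from a model of chemotaxis.

The case $s=2$ is also related to earlier work in topology optimization. With
Neumann conditions, Amstutz and Van Goethem \cite{AVG} proved the
$\Gamma$-convergence by writing the energy as a minimum over $H^1(\Omega)$, which
connects it to the Modica--Mortola functional (see also \cite{SV}).
Amstutz, Dapogny and Ferrer \cite{ADF} used a Robin condition to approximate the
total perimeter $P(E)$. The study of Modica--Mortola functionals with a contact
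term goes back to Modica \cite{Modica}.

Our purpose is to give a simpler proof of the $\Gamma$-convergence of
$\J^s_\eps$, starting only from textbook facts on $\BV$ functions and Lipschitz
domains. The main simplification concerns the hardest step of \cite{MW}, namely
the $\limsup$ inequality for $s=2$.

\paragraph{Outline of the paper.}
Section \ref{sec:main} contains the statements and a comparison with the earlier
proofs. Section \ref{sec:pre} lists the classical facts that we use and expresses
$\J_\eps^s$ as a minimum. The cases $s\in(0,1)$ and $s=2$ are treated in Sections
\ref{sec:frac} and \ref{sec:loc}.

\section{Main results}\label{sec:main}
All sets are measurable, and $E_\eps\to E$ means that $\chi_{E_\eps}\to\chi_E$ in
$L^1(\Omega)$. We set
$$
\theta:=\frac{\alpha}{\alpha+\beta}\in[0,1],\qquad
\kappa:=\frac\alpha\beta=\frac{\theta}{1-\theta}\in[0,\infty],
$$
with the convention $\infty\cdot0=0$. Neumann conditions correspond to $\theta=0$
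and Dirichlet conditions to $\theta=1$.

\subsection{The case $s\in(0,1)$}
The limiting functional, with values in $[0,\infty]$, is
$$
\J^s_0(E):=c_{n,s}\left[\int_E\int_{\Omega\setminus E}\frac{dy\,dx}{|x-y|^{n+s}}
+\int_{\C\Omega}\left(\theta\,\psi_E
+(1-\theta)\frac{\psi_E\,\psi_{\Omega\setminus E}}{\psi_\Omega}\right)dx\right].
$$
When $\Omega=\R^n$, the second integral and the condition \eqref{eq:bc} are
absent. The following statement combines Theorems 2.1 and 2.2 of \cite{MW}.

\begin{theorem}\label{thm:frac}
Let $s\in(0,1)$. Assume that $\Omega=\R^n$, or that $\Omega$ is bounded and
$P_s(\Omega):=\int_{\C\Omega}\psi_\Omega\,dx<\infty$.
For every $E\subset\Omega$ of finite measure:
\begin{itemize}
\item[(i)] $\lim_{\eps\to0}\J^s_\eps(E)=\J^s_0(E)$;
\item[(ii)] $\liminf_{\eps\to0}\J^s_\eps(E_\eps)\geq\J^s_0(E)$ whenever
$E_\eps\to E$.
\end{itemize}
Hence $\J^s_\eps$ $\Gamma$-converges to $\J^s_0$.
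\end{theorem}

\subsection{The case $s=2$}
We write $\J_\eps$ for $\J_\eps^2$. If $P(E,\Omega)<\infty$, then $\chi_E$ has a
trace on $\pa\Omega$ and we define
$$
\F_\theta(E):=\frac12P(E,\Omega)
+\int_{\pa\Omega}\min\left(\frac12,\theta\right)\chi_E\,d\H^{n-1}.
$$
Otherwise we set $\F_\theta(E):=\infty$.

\begin{theorem}\label{thm:loc}
Let $s=2$, let $\Omega$ be a bounded open set with Lipschitz boundary, and assume
that $\theta$ is upper semicontinuous on $\pa\Omega$.
Then $\J_\eps$ $\Gamma$-converges to $\F_\theta$. That is, for every
$E\subset\Omega$:
\begin{itemize}
\item[(i)] $\liminf_{\eps\to0}\J_\eps(E_\eps)\geq\F_\theta(E)$ whenever
$E_\eps\to E$;
\item[(ii)] there are sets $E_\eps\to E$ with
$\limsup_{\eps\to0}\J_\eps(E_\eps)\leq\F_\theta(E)$.
\end{itemize}
\end{theorem}

This contains Theorem 2.4 of \cite{MW}. There, $\pa\Omega$ is of class
$C^{1,\gamma}$, the functions $\alpha,\beta$ are Lipschitz with
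$\inf(\alpha+\beta)>0$ (so that $\theta$ is Lipschitz), and it is further assumed
that
\begin{equation}\label{eq:extra}
\H^{n-2}\big(\pa\{\theta>1/2\}\big)<\infty.
\end{equation}
Theorem \ref{thm:loc} also covers Dirichlet conditions on an arbitrary closed
subset of $\pa\Omega$, with Neumann conditions on the rest.

\subsection{Comments on the proofs}
We use a single property of the potential: it minimizes a quadratic energy whose
minimum value is $\J^s_\eps(E)$ (Proposition \ref{prop:min}). This is the point of
view of \cite{AVG}. The value of that energy at $\P$ also appears in
\cite[Proposition 3.4]{MW}, where it serves for the lower bounds, and our two
$\liminf$ arguments are condensed versions of those of \cite{MW}.
For $s\in(0,1)$, the minimum formula exhibits $\J^s_\eps$ as the Moreau--Yosida
approximation of a fixed quadratic form, and Theorem \ref{thm:frac} follows by the
usual argument for such approximations (see \cite{DM}).

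For $s=2$, the upper bound in \cite{MW} starts from the pointwise limit of
$\J_\eps(E)$, which is obtained by a blow-up at the reduced boundary and
$C^{1,\gamma}$ estimates for the Robin problem. A neighborhood of $\{\theta>1/2\}$
is then removed from $E$. The effect of this removal is controlled by a sharp
gradient bound for the potential in $\R^n$, a decay estimate for the boundary
layer, and assumption \eqref{eq:extra}.

We replace these steps by Lemma \ref{lem:av}, which is the new ingredient of this
paper. It bounds the average in $t$ of $\J_\eps(\{v>t\})$, for a Lipschitz function
$v$, by means of one explicit test function. Because we integrate in $t$ before
integrating in $x$, the cost of the interface reduces to a one-dimensional
integral, and its interaction with the boundary layer is $O(\eps)$. We therefore
need no information on the regularity of the level sets or on the way they meet
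$\pa\Omega$.
The exponential profiles in the test function are the one-dimensional solutions
computed in \cite{MW}. Choosing a recovery sequence among level sets is a familiar
device for functionals that satisfy a coarea formula \cite{CGL}, and lowering the
trace in a thin layer is the classical way to relax a contact energy
\cite{Modica}.

The other results of \cite{MW} (pointwise limits for $s\in[1,2]$ and functionals
with competing terms) are neither used nor reproved here.

\section{Preliminaries and notation}\label{sec:pre}
\subsection{Perimeter, traces and the distance to the boundary}
In this subsection $\Omega$ is bounded with Lipschitz boundary. We write
$P(E,\Omega)=|D\chi_E|(\Omega)$ and $d(x)=\mathrm{dist}(x,\pa\Omega)$. We need three
classical facts.
\begin{itemize}
\item[(a)] Every $f\in\BV(\Omega)$ has a trace in $L^1(\pa\Omega)$, and the trace of
a characteristic function is a characteristic function. If $f$ is extended by zero,
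then for every open $A\supset\Omega$
$$|Df|(A)=|Df|(\Omega)+\int_{A\cap\pa\Omega}|f|\,d\H^{n-1}$$
(see \cite[Theorem 3.87 and Corollary 3.89]{AFP}).

\item[(b)] If $P(E,\Omega)<\infty$, there are $f_k\in C_c^\infty(\R^n;[0,1])$ such
that $f_k\to\chi_E$ in $L^1(\Omega)$ and in $L^1(\pa\Omega)$, and
$\int_\Omega|\na f_k|\,dx\to P(E,\Omega)$. (Extend, truncate and mollify the strict
approximations of \cite[Theorem 3.9]{AFP}. The traces converge by
\cite[Theorem 3.88]{AFP}.)

\item[(c)] The Minkowski content of $\pa\Omega$ equals its area:
$r^{-1}|\{x\in\R^n:d(x)<r\}|\to2\H^{n-1}(\pa\Omega)$ as $r\to0$
(see \cite[3.2.39]{Federer}).
\end{itemize}
We use (c) in the following standard form: for every $h\in C(\overline\Omega)$,
\begin{equation}\label{eq:layer}
\lim_{\delta\to0}\frac1\delta\int_\Omega h\,e^{-d/\delta}\,dx
=\int_{\pa\Omega}h\,d\H^{n-1}.
\end{equation}
To check this, let $\mu^+_\delta$ and $\mu_\delta^-$ be the restrictions of
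$\delta^{-1}e^{-d/\delta}dx$ to $\Omega$ and $\C\Omega$. They are the total
variation measures of $(1-e^{-d/\delta})\chi_\Omega$ and
$(1-e^{-d/\delta})\chi_{\C\Omega}$, so lower semicontinuity gives
$\liminf\mu_\delta^\pm(A)\geq\H^{n-1}(A\cap\pa\Omega)$ for all open $A$. The sum of
their masses is $\int_0^\infty\delta^{-1}|\{d<\delta r\}|\,e^{-r}dr$, which tends to
$2\H^{n-1}(\pa\Omega)$ by (c) and dominated convergence. Each mass therefore tends
to $\H^{n-1}(\pa\Omega)$, and \eqref{eq:layer} follows from the portmanteau theorem.

\subsection{A minimum formula for $\J^s_\eps$}
For $s=2$ and $u\in H^1(\Omega)$, let
$$
B(u):=\eps\int_\Omega|\na u|^2\,dx+\int_{\pa\Omega}\kappa u^2\,d\H^{n-1}.
$$
For $s\in(0,1)$ and $u$ measurable on $\R^n$, let
\begin{equation}\label{eq:Bs}
\begin{aligned}
B(u):={}&\frac{c_{n,s}}2\int_\Omega\int_\Omega
\frac{|u(x)-u(y)|^2}{|x-y|^{n+s}}\,dy\,dx\\
&+c_{n,s}\int_{\C\Omega}\left[\int_\Omega\frac{|u(x)-u(y)|^2}{|x-y|^{n+s}}\,dy
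+\kappa(x)\psi_\Omega(x)u(x)^2\right]dx.
\end{aligned}
\end{equation}
In both cases, the functions with $\|u\|^2_{L^2(\Omega)}+B(u)<\infty$ form a Hilbert
space $V$, and they vanish a.e.\ on $\{\beta=0\}$. Let $B(\cdot,\cdot)$ be the
associated bilinear form. By Green's formula (see \cite{DRV} for the fractional
setting), the weak formulation of \eqref{eq:pde}--\eqref{eq:bc} is
\begin{equation}\label{eq:weak}
\phi\in V,\qquad
\lambda_\eps\int_\Omega(\phi-\chi_E)\,u\,dx+B(\phi,u)=0\quad\mbox{ for all }u\in V.
\end{equation}
The potential $\P$ is its unique solution, given by the Riesz representation theorem.

\begin{proposition}\label{prop:min}
We have
\begin{equation}\label{eq:min}
\J^s_\eps(E)=\min_{u\in V}\left\{\lambda_\eps\int_\Omega(u-\chi_E)^2\,dx+B(u)\right\}.
\end{equation}
The unique minimizer is $\P$, and $0\leq\P\leq1$.
\end{proposition}
\begin{proof}
The functional in \eqref{eq:min} is strictly convex and \eqref{eq:weak} is its
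Euler--Lagrange equation, so $\phi=\P$ is the unique minimizer. Truncation at $0$
and $1$ does not increase the functional, hence $0\leq\phi\leq1$. Taking $u=\phi$ in
\eqref{eq:weak}, we see that the minimum equals
$$
\lambda_\eps\int_\Omega\big[(\chi_E-\phi)^2+(\chi_E-\phi)\phi\big]\,dx
=\lambda_\eps\int_\Omega\chi_E(1-\phi)\,dx=\J^s_\eps(E).
$$
\end{proof}

\section{The case $s\in(0,1)$ -- Proof of Theorem \ref{thm:frac}}\label{sec:frac}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
For $u:\Omega\to[0,1]$, let $Tu(x)=\int_\Omega u(y)|x-y|^{-n-s}\,dy$. Since
$P_s(\Omega)<\infty$, we have $Tu\leq\psi_\Omega<\infty$ a.e.\ in $\C\Omega$. As a
function of $a=u(x)$, the bracket in \eqref{eq:Bs} is
$$(1+\kappa)\psi_\Omega\,a^2-2a\,Tu+T(u^2).$$
It is smallest at $a=(1-\theta)Tu/\psi_\Omega$, where it equals
$T(u^2)-(1-\theta)(Tu)^2/\psi_\Omega$ (also when $\kappa=\infty$).
Let $\widehat u$ be the extension of $u$ to $\R^n$ by this optimal value. By
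minimality, $\P$ is the extension of its own restriction to $\Omega$. Moreover
$B(\widehat{\chi_E})=\J^s_0(E)$, because
$$
\psi_E-(1-\theta)\frac{\psi_E^2}{\psi_\Omega}
=\theta\,\psi_E+(1-\theta)\frac{\psi_E\,\psi_{\Omega\setminus E}}{\psi_\Omega}.
$$

To prove (ii), we may pass to a sequence $\eps\to0$ along which $\J^s_\eps(E_\eps)$
is bounded and converges to its lower limit. By \eqref{eq:min},
$\|\Pe-\chi_{E_\eps}\|^2_{L^2(\Omega)}\leq C\eps^s$, so along a subsequence
$\Pe\to\chi_E$ a.e.\ in $\Omega$. Dominated convergence in the integral defining $T$
then gives $\Pe\to\widehat{\chi_E}$ a.e.\ in $\R^n$. By \eqref{eq:min} and Fatou's
lemma,
$$
\liminf_{\eps\to0}\J^s_\eps(E_\eps)\geq\liminf_{\eps\to0}B(\Pe)
\geq B(\widehat{\chi_E})=\J^s_0(E).
$$
Finally, if $\J^s_0(E)<\infty$, the choice $u=\widehat{\chi_E}$ in \eqref{eq:min}
gives $\J^s_\eps(E)\leq\J^s_0(E)$ for all $\eps$. Together with (ii), this proves (i).
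\end{proof}

\section{The case $s=2$ -- Proof of Theorem \ref{thm:loc}}\label{sec:loc}
Formula \eqref{eq:min} now reads
\begin{equation}\label{eq:min2}
\J_\eps(E)=\min_{u\in H^1(\Omega)}\left\{
\int_\Omega\left(\frac{(u-\chi_E)^2}\eps+\eps|\na u|^2\right)dx
+\int_{\pa\Omega}\kappa u^2\,d\H^{n-1}\right\}.
\end{equation}

\subsection{The $\liminf$ inequality}
\begin{proof}[Proof of Theorem \ref{thm:loc}-(i)]
For $r\in[0,1]$ let $F(r)=\int_0^r2\min(\tau,1-\tau)\,d\tau$. Then $F(1)=\frac12$ and
\begin{equation}\label{eq:ptw}
\kappa r^2-F(r)\geq-\left(\tfrac12-\theta\right)_+.
\end{equation}
This is clear if $\kappa=\infty$. Otherwise, for $r\geq\frac12$ the left side is
$\kappa r^2+(1-r)^2-\frac12\geq\frac{\kappa}{1+\kappa}-\frac12=\theta-\frac12$.
For $r\leq\frac12$ it is $(\kappa-1)r^2$, which lies between $0$ and its value at
$r=\frac12$.

As before, we may assume that $\J_\eps(E_\eps)\to\ell<\infty$ along a sequence. Let
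$\phi=\Pe$ and let $f_\eps=F(\phi)$, extended by zero outside $\Omega$. By
\eqref{eq:min2}, $\|\phi-\chi_{E_\eps}\|_{L^2(\Omega)}^2\leq C\eps$, so
$f_\eps\to\frac12\chi_E$ in $L^1(\R^n)$. In $\Omega$ we have the Modica--Mortola
inequality
$$
|\na f_\eps|\leq2|\phi-\chi_{E_\eps}|\,|\na\phi|
\leq\eps^{-1}(\phi-\chi_{E_\eps})^2+\eps|\na\phi|^2.
$$
Let $A\supset\Omega$ be open. Using \eqref{eq:ptw} on $A\cap\pa\Omega$, discarding
the rest of the boundary term, and applying (a), we obtain
$$
\J_\eps(E_\eps)\geq|Df_\eps|(A)
-\int_{A\cap\pa\Omega}\left(\tfrac12-\theta\right)_+d\H^{n-1}.
$$
The total variation in $A$ is lower semicontinuous. Thus $P(E,\Omega)<\infty$ and,
by (a) again,
$$
\ell\geq\frac12P(E,\Omega)
+\int_{A\cap\pa\Omega}\left[\tfrac12\chi_E-\left(\tfrac12-\theta\right)_+\right]d\H^{n-1}.
$$
By outer regularity, we can let $A\cap\pa\Omega$ decrease to
$\{x\in\pa\Omega:\chi_E(x)=1\}$ up to a null set. Since
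$\frac12-(\frac12-\theta)_+=\min(\frac12,\theta)$, we get $\ell\geq\F_\theta(E)$.
\end{proof}

\subsection{The $\limsup$ inequality}
The upper bound rests on the following estimate.

\begin{lemma}\label{lem:av}
Let $\theta,v:\overline\Omega\to[0,1]$ and $g:\overline\Omega\to(0,\infty)$ be
Lipschitz functions, with $|\na v|\leq g$ a.e. Then
$$
\limsup_{\eps\to0}\int_0^1\J_\eps(\Omega\cap\{v>t\})\,dt
\leq\frac12\int_\Omega g\,dx+\int_{\pa\Omega}\theta v\,d\H^{n-1}.
$$
\end{lemma}
The integrand is right-continuous in $t$, hence measurable, because $\J_\eps$ is
continuous in $L^1(\Omega)$ for fixed $\eps$.

\begin{proof}
The function $q(z)=\frac12\int_{-\infty}^ze^{-|\tau|}\,d\tau$ satisfies
$$
0\leq q\leq1,\qquad|q(z)-\chi_{\{z>0\}}|=q'(z),\qquad|z|\,q'(z)\leq1,\qquad
\int_\R q'=1,\qquad\int_\R(q')^2=\frac14.
$$
Write $\chi_t=\chi_{\{v>t\}}$. We test \eqref{eq:min2} with the Lipschitz function
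$$
u_t=q(z)\,(1-\theta w),\qquad\mbox{ where }\quad
z=\frac{v-t}{\eps g},\qquad w=e^{-d/\eps}.
$$
Below, $C$ denotes constants independent of $x$, $t$ and $\eps$. Almost everywhere in
$\Omega$,
\begin{align*}
u_t-\chi_t&=\big(q(z)-\chi_t\big)-\theta w\,q(z),\\
\eps\na u_t&=(1-\theta w)\,q'(z)\,\frac{\na v-\eps z\na g}{g}
+w\,q(z)\,(\theta\na d-\eps\na\theta).
\end{align*}
Since $|\na v|\leq g$ and $|\na d|\leq1$, both expressions are bounded in modulus by
$q'(z)+\theta w\,q(z)+C\eps$. We square this bound and use
$q(z)^2\leq q(z)\leq\chi_t+q'(z)$ to get
\begin{equation}\label{eq:bulk}
\frac{(u_t-\chi_t)^2}\eps+\eps|\na u_t|^2
\leq\frac2\eps\Big[q'(z)^2+\theta^2w^2\chi_t+C(w+\eps)\big(q'(z)+\eps\big)\Big]
\quad\mbox{ in }\Omega.
\end{equation}
On $\pa\Omega$ we have $u_t=(1-\theta)q(z)$, which vanishes where $\kappa=\infty$.
Hence
\begin{equation}\label{eq:bdry}
\kappa u_t^2=\theta(1-\theta)\,q(z)^2\leq\theta(1-\theta)\chi_t+q'(z)
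\quad\mbox{ on }\pa\Omega.
\end{equation}
Now fix $x\in\overline\Omega$ and integrate in $t$. As $dt=-\eps g\,dz$, we have
$$
\int_0^1q'(z)^2\,dt\leq\frac{\eps g}4,\qquad\int_0^1q'(z)\,dt\leq\eps g,\qquad
\int_0^1\chi_t\,dt=v.
$$
Therefore \eqref{eq:min2}, \eqref{eq:bulk} and \eqref{eq:bdry} give
\begin{align*}
\int_0^1\J_\eps(\Omega\cap\{v>t\})\,dt
\leq{}&\frac12\int_\Omega g\,dx+\frac2\eps\int_\Omega\theta^2v\,e^{-2d/\eps}\,dx\\
&+\int_{\pa\Omega}\theta(1-\theta)v\,d\H^{n-1}+C\int_\Omega w\,dx+C\eps.
\end{align*}
The last two terms tend to $0$. By \eqref{eq:layer} with $\delta=\eps/2$, the second
term tends to $\int_{\pa\Omega}\theta^2v\,d\H^{n-1}$. Since
$\theta^2+\theta(1-\theta)=\theta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}-(ii)]
We may assume that $P(E,\Omega)<\infty$. It is enough to show that, for each
$\eta>0$ and all sufficiently small $\eps$, there is a set $E_\eps\subset\Omega$ with
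\begin{equation}\label{eq:goal}
\J_\eps(E_\eps)+\eta^{-1}|E_\eps\Delta E|<\F_\theta(E)+\eta.
\end{equation}
Indeed, (ii) then follows by letting $\eta=\eta(\eps)$ tend to $0$ slowly enough.

We may also assume that $\theta:\overline\Omega\to[0,1]$ is Lipschitz. Indeed, the
Lipschitz functions $\theta_k(x)=\max_{y\in\pa\Omega}(\theta(y)-k|x-y|)_+$ decrease to
$\theta$ on $\pa\Omega$, so $\F_{\theta_k}(E)\to\F_\theta(E)$, and by \eqref{eq:min2}
replacing $\theta$ with $\theta_k$ can only increase $\J_\eps$.

For $0\leq v\leq1$ we have
$\int_0^1|(\Omega\cap\{v>t\})\Delta E|\,dt=\int_\Omega|v-\chi_E|\,dx$.
By Lemma \ref{lem:av}, \eqref{eq:goal} thus holds for small $\eps$ with some
$E_\eps=\Omega\cap\{v>t_\eps\}$, provided that we find $v$ and $g$ as in the lemma
such that
\begin{equation}\label{eq:vg}
\frac12\int_\Omega g\,dx+\int_{\pa\Omega}\theta v\,d\H^{n-1}
+\frac1\eta\int_\Omega|v-\chi_E|\,dx<\F_\theta(E)+\eta.
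\end{equation}
Given $j\geq1$, $f\in C_c^\infty(\R^n;[0,1])$ and $\delta>0$, let
$\zeta=\min\big(1,\,j(\theta-\frac12)_+\big)$ and
$$
v=f\,\big(1-\zeta e^{-d/\delta}\big),\qquad
g=|\na f|+\Big(1+\mathrm{Lip}(\zeta)+\frac{\zeta f}\delta\Big)e^{-d/\delta}.
$$
These functions satisfy the assumptions of the lemma. By \eqref{eq:layer}, as
$\delta\to0$ the left side of \eqref{eq:vg} tends to
$$
\frac12\int_\Omega|\na f|\,dx
+\int_{\pa\Omega}\Big[\frac\zeta2+(1-\zeta)\theta\Big]f\,d\H^{n-1}
+\frac1\eta\int_\Omega|f-\chi_E|\,dx.
$$
The bracket is at most $\min(\frac12,\theta)+\frac1j$, because $\zeta=0$ where
$\theta\leq\frac12$ and $\zeta=1$ where $\theta\geq\frac12+\frac1j$. Along the
sequence $f=f_k$ given by (b), this expression therefore has a limit no larger than
$\F_\theta(E)+\frac1j\H^{n-1}(\pa\Omega)$. Choosing first $j$, then $f$, then
$\delta$, we obtain \eqref{eq:vg}.
\end{proof}

\end{document}
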